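\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\md}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lg}{L^\gamma_\omega}
\newcommand{\cM}{\varLambda}
\newcommand{\pdist}[1]{|#1|_{\mathbf{p}}}
\DeclareMathOperator{\re}{Re}

\title[Stochastic parabolic equations]{A short proof of the solvability of
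stochastic parabolic equations in H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp $C^{2+\alpha}$-theory of Du and Liu for
stochastic parabolic equations with random coefficients and gradient noise,
by reducing the Schauder estimate to a moment bound for a scalar linear
stochastic differential equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the It\^o equation
\begin{equation}\label{spde}
\md u=(a^{ij}u_{ij}+b^iu_i+cu+f)\vd t+(\sigma^{ik}u_i+\nu^ku+g^k)\vd w^k_t
\end{equation}
in $\Q_T=\R^n\times[0,T]$, with the initial condition $u(\cdot,0)=0$.
Subscripts on $u$ stand for derivatives in $x$, and repeated indices are summed.
The $w^k$, $k\ge1$, are independent Wiener processes relative to a filtration
$(\mathcal F_t)$ on $(\Omega,\mathcal F,\mathbb P)$ satisfying the usual conditions.
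The coefficients and free terms are predictable random fields; $a^{ij},b^i,c,f$
take values in $\R$, and $\sigma^i,\nu,g$ in $\ell^2$.
We assume that, for some $\lambda>0$,
\begin{equation}\label{parab}
2a^{ij}\xi_i\xi_j-\sum\nolimits_k(\sigma^{ik}\xi_i)^2\ge\lambda|\xi|^2
\quad\text{on }\Q_T\times\Omega,\text{ for all }\xi\in\R^n.
\end{equation}

Equations of this kind govern conditional densities in nonlinear filtering.
For their theory in Sobolev spaces see \cite{Roz90,Kry99}.
H\"older estimates were obtained by Rozovskii \cite{Roz75} and Mikulevicius
\cite{Mik00} when $a$ is nonrandom and $\sigma=0$.
Krylov \cite{Kry99} asked for a sharp $C^{2+\alpha}$-theory of the full equation,
and Du and Liu \cite{DL16,DL19} supplied one.
Our aim is a simpler proof of their theorem.

We first recall their setting.
Fix $\gamma\ge2$ and $\alpha\in(0,1)$.
We write $\|\zeta\|=(\E|\zeta|^\gamma)^{1/\gamma}$ for a scalar or
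$\ell^2$-valued random variable $\zeta$, and $\Lg$ for the corresponding Banach
space. Spatial derivatives of $u,f,g$ are taken in the norm of $\Lg$.

\begin{definition}
A \emph{quasi-classical solution} of \eqref{spde} is a predictable field $u$
such that $x\mapsto u(x,t)\in\Lg$ is twice differentiable for every $t$, while
for every $x$ the process $u(x,\cdot)$ is stochastically continuous and satisfies
\eqref{spde} in integrated form.
\end{definition}

\begin{definition}
Let $m\ge0$ be an integer and put $\pdist{(x,t)}=|x|+\sqrt{|t|}$.
With suprema over $\Q_T$, set
\begin{gather*}
|h|_m=\max_{|\beta|\le m}\sup_X\|D^\beta h(X)\|,\qquad
[h]_\alpha=\sup_{t,\,x\ne y}\frac{\|h(x,t)-h(y,t)\|}{|x-y|^\alpha},\\
[h]_{(\alpha,\alpha/2)}=\sup_{X\ne Y}\frac{\|h(X)-h(Y)\|}{\pdist{X-Y}^\alpha}.
\end{gather*}
The space $C^m_x$ consists of the predictable fields $h$ that are $m$ times
continuously differentiable in $x$ for every $t$ and have $|h|_m<\infty$.
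Its subspaces $C^{m+\alpha}_x$ and $C^{m+\alpha,\alpha/2}_{x,t}$ are defined by
the finiteness of, respectively,
\[
|h|_{m+\alpha}=|h|_m+\max_{|\beta|=m}[D^\beta h]_\alpha,\qquad
|h|_{(m+\alpha,\alpha/2)}=|h|_m+\max_{|\beta|=m}[D^\beta h]_{(\alpha,\alpha/2)}.
\]
\end{definition}

The following is the main theorem of \cite{DL19}.\footnote{In \cite{DL19} the time
interval is open. This makes no difference: the data can be extended to the
endpoints, and a solution on the open interval is a solution on $[0,T']$ for
every $T'<T$. The upper bound on $a$ imposed there is not needed separately,
since $|a^{ij}|\le K$.}

\begin{theorem}\label{main}
Assume \eqref{parab}, and assume that for every $(t,\omega)$ the
$C^\alpha(\R^n)$-norms of $a^{ij},b^i,c$ and the $C^{1+\alpha}(\R^n;\ell^2)$-norms
of $\sigma^i,\nu$ are at most $K$.
Then for all $f\in C^\alpha_x$ and $g\in C^{1+\alpha}_x$ there is exactly one
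quasi-classical solution $u\in C^{2+\alpha,\alpha/2}_{x,t}$ of \eqref{spde} with
$u(\cdot,0)=0$.
\end{theorem}

It rests on the Schauder estimate \cite[Theorem~1.3]{DL19}.
We prove that estimate in a form in which the H\"older continuity of the second
derivatives is part of the conclusion.

\begin{theorem}\label{schauder}
Let the coefficients and free terms be as in Theorem~\ref{main}.
Every quasi-classical solution $u\in C^2_x$ of \eqref{spde} with $u(\cdot,0)=0$
lies in $C^{2+\alpha,\alpha/2}_{x,t}$, and
\begin{equation}\label{est}
|u|_{(2+\alpha,\alpha/2)}\le C\me^{CT}\bigl(|f|_\alpha+|g|_{1+\alpha}\bigr),
\qquad C=C(n,\lambda,\gamma,\alpha,K).
\end{equation}
\end{theorem}

Some restriction on $u$ at infinity is necessary, as it is for the heat equation.
Remark~\ref{growth} relaxes the one made here to exponential growth.

The difficulty is that, for random $a$, Duhamel's formula leads to stochastic
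integrals with anticipating integrands, while no suitable maximum principle is
available. Du and Liu get around it by proving mixed-norm energy estimates of all
orders and running Wang's perturbation scheme \cite{Wan06} with stochastic
Dirichlet problems on shrinking cylinders. This gives an interior estimate for
coefficients independent of $x$, from which they pass to \eqref{spde} by cut-offs,
interpolation and iteration. The extensions to systems \cite{DLZ20} and to domains
\cite{Du26} build on that scheme.

Our proof uses one observation instead.
Suppose that the spatial frequencies of a field $v$ lie in a ball of radius
$\eps|\xi|$ about $\xi$. Then differentiation acts on $v$ as multiplication by
$\mi\xi$, up to a relative error $O(\eps)$ in the norm $|\cdot|_0$.
At each fixed $x$ the equation for $v$ is therefore a small perturbation of the
\emph{scalar} equation
\[
\md z=-a^{ij}\xi_i\xi_j\,z\vd t+\mi\sigma^{ik}\xi_i\,z\vd w^k_t,
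\]
whose solutions decay in modulus by \eqref{parab}, however random the coefficients
are. A fixed number of such balls covers each dyadic annulus, and summation gives
the H\"older bound in $x$ and $t$ at once, directly for variable coefficients.
No Sobolev theory, boundary value problem or spatial cut-off is involved.
From stochastic analysis we use only It\^o's formula in $\R^2$, the
Burkholder--Davis--Gundy inequality and Fubini's theorem.

Several ingredients are borrowed.
Dyadic decompositions and Bernstein's inequality are classical
\cite[Chapter~2]{BCD11}, and so is the device of localizing a Fourier multiplier to
balls on which it is almost constant. The scalar equation above is the familiar
plane-wave explanation of \eqref{parab}; compare \cite{BV12}.
Convolving an equation with derivatives of a kernel, with the coefficients
evaluated at the centre, goes back to Trudinger \cite{Tru86}.
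Littlewood--Paley proofs of Schauder estimates appear in \cite{HWZ20} and, for
random Banach-valued equations, in \cite{Zha20}.
The closest works in the stochastic setting are those of Zhang and Zhang
\cite{ZZ21} and of Li, Tang and Ye \cite{LTY26}.
The former combines dyadic blocks with the It\^o--Wentzell and Duhamel formulas to
treat random coefficients in Besov spaces with a finite integrability exponent.
The latter treats backward equations by weighted energy estimates for the blocks
and heat-kernel bounds.
What we have not found in earlier work is the pointwise reduction to a scalar
equation, Proposition~\ref{narrow}.

Section~\ref{sec2} fixes notation and deduces Theorem~\ref{main} from
Theorem~\ref{schauder} by the method of continuity, as in \cite{DL19}.
Section~\ref{sec3} treats fields with frequencies in a small ball.
Section~\ref{sec4} bounds the H\"older seminorm of the second derivatives, and
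Section~\ref{sec5} finishes the proof of Theorem~\ref{schauder}.
Routine points of measurability are left to the Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
From now on the hypotheses of Theorem~\ref{main} are in force.
Unless stated otherwise, $C$ depends only on $n,\lambda,\gamma,\alpha,K$, and in
particular not on $T$. Put
\[
L=a^{ij}D_{ij}+b^iD_i+c,\qquad \cM^k=\sigma^{ik}D_i+\nu^k.
\]
By the product rule, $|Lh|_\alpha+|\cM h|_{1+\alpha}\le C|h|_{2+\alpha}$.
Fields may be complex-valued, and two fields are identified if they agree almost
surely at each point. Derivatives and pointwise $\Lg$-limits of predictable fields
are always taken in predictable versions (see the Appendix).

For a Schwartz function $\phi$ on $\R^n$ we write
$\hat\phi(\xi)=\int\me^{-\mi\xi\cdot x}\phi(x)\vd x$ and
$\phi_r(x)=r^{-n}\phi(x/r)$. Convolution acts in $x$, and
$|\phi*h|_0\le\|\phi\|_{L^1}|h|_0$ by Minkowski's inequality.
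We fix a Schwartz function $\eta$ with $\hat\eta(\xi)=1$ for $|\xi|\le1$ and
$\hat\eta(\xi)=0$ for $|\xi|\ge2$.

Since $\gamma\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\Bigl\|\int_s^tF\vd\tau+\int_s^tG^k\vd w^k_\tau\Bigr\|
\le\int_s^t\|F\|\vd\tau+C\Bigl(\int_s^t\|G\|^2\vd\tau\Bigr)^{1/2}
\end{equation}
for predictable $F,G$.
The It\^o integral is a bounded linear map on square-integrable predictable
processes, so it commutes with Bochner integrals. That is, $\int\md y$ and
$\int_0^t\md w^k_s$ may be interchanged on a jointly measurable predictable
integrand $G$ whenever $\int(\E\int_0^t|G(y,s)|^2\vd s)^{1/2}\vd y<\infty$.
We refer to this as the stochastic Fubini theorem.

\subsection{The solvability}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{schauder}]
Uniqueness follows from \eqref{est}, and it is enough to find a solution in $C^2_x$.

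We start with $L=\Delta$ and $\cM=0$. Let $P_\tau$ be the heat semigroup and put
\begin{equation}\label{heat}
u(\cdot,t)=\int_0^tP_{t-s}f(\cdot,s)\vd s+\int_0^tP_{t-s}g^k(\cdot,s)\vd w^k_s.
\end{equation}
Derivatives of the Gaussian kernel have integral zero, so
$|D^\beta P_\tau h|_0\le C\tau^{(\alpha-|\beta|)/2}[h]_\alpha$ for $|\beta|=1,2$.
Applying this to $f$ and to $Dg$ we get
\[
|P_\tau f|_2\le C(1+\tau^{\alpha/2-1})|f|_\alpha,\qquad
|P_\tau g|_2^2\le C(1+\tau^{\alpha-1})|g|_{1+\alpha}^2,
\]
and both bounds are integrable over $(0,T)$.
By \eqref{bdg} and dominated convergence, the adapted field $u$ is
$\Lg$-continuous on $\Q_T$, hence has a predictable version, and it belongs to
$C^2_x$, with derivatives computed under the integral signs.
Now insert $P_{t-s}h=h+\int_s^t\Delta P_{\tau-s}h\vd\tau$ into \eqref{heat}.
The same bounds allow us to interchange the integrals, which gives
$\md u=(\Delta u+f)\vd t+g^k\vd w^k_t$.

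Next consider the operators $L_\theta=\theta L+(1-\theta)\Delta$ and
$\cM_\theta=\theta\cM$, $0\le\theta\le1$.
As $\theta^2\le\theta$, they satisfy our hypotheses with $\min(\lambda,2)$ and
$\max(K,1)$ in place of $\lambda$ and $K$. Thus \eqref{est} holds uniformly in
$\theta$. Suppose that the problem with parameter $\theta_0$ is solvable for all
free terms. For $h\in C^{2+\alpha}_x$, let $Sh$ be its solution with the free terms
\[
f+(\theta-\theta_0)(L-\Delta)h,\qquad g+(\theta-\theta_0)\cM h.
\]
By Theorem~\ref{schauder}, $S$ maps the Banach space $C^{2+\alpha}_x$ to itself with
Lipschitz constant at most $C\me^{CT}|\theta-\theta_0|$.
If this number is less than $1$, then $S$ has a fixed point, which solves the
problem with parameter $\theta$. Finitely many such steps lead from $\theta=0$ to
$\theta=1$.
\end{proof}

\section{Auxiliary estimates for narrow frequency bands}\label{sec3}

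The next proposition is the heart of the proof.
It uses only \eqref{parab} and the boundedness of $a$ and $\sigma$.

\begin{proposition}\label{narrow}
There is $\eps=\eps(n,\lambda,\gamma,K)\in(0,1)$ with the following property.
Let $\xi\in\R^n\setminus\{0\}$ and $v=\phi*h$, where $h\in C^0_x$ and $\phi$ is a
Schwartz function with $\hat\phi$ supported in the ball $B_{\eps|\xi|}(\xi)$.
Suppose that at every $x$
\begin{equation}\label{veq}
\md v=(a^{ij}v_{ij}+F)\vd t+(\sigma^{ik}v_i+G^k)\vd w^k_t,\qquad v(x,0)=0,
\end{equation}
where $F,G$ are predictable and $|F|_0+|G|_0<\infty$. Then
\[
|v|_0+|\xi|^{-1}|Dv|_0+|\xi|^{-2}|D^2v|_0
\le C\bigl(|\xi|^{-2}|F|_0+|\xi|^{-1}|G|_0\bigr).
\]
\end{proposition}

We need a moment bound for scalar equations.

\begin{lemma}\label{scalar}
Let $A$ and $B$ be bounded predictable processes with values in $\R$ and in real
$\ell^2$, such that $2A-|B|^2\ge\lambda\rho^2$ and $|B|\le K_1\rho$ for some
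constants $\rho,K_1>0$. If a continuous complex-valued process $z$ satisfies
\[
\md z=(-Az+F)\vd t+(\mi B^kz+G^k)\vd w^k_t,\qquad z_0=0,
\]
on $[0,T]$, then, with $C=C(\lambda,\gamma,K_1)$,
\[
\sup_t\|z_t\|\le C\Bigl(\rho^{-2}\sup_t\|F_t\|+\rho^{-1}\sup_t\|G_t\|\Bigr).
\]
\end{lemma}

\begin{proof}
Put $H=\rho^{-2}|F|+\rho^{-1}|G|$ and $V^k=\mi B^kz+G^k$.
Since $B^k$ is real, $\re(\bar zV^k)=\re(\bar zG^k)$.
The function $|z|^\gamma$ is of class $C^2$ on $\R^2$.
By It\^o's formula and Young's inequality, the drift of $|z_t|^\gamma$ is
\begin{align*}
&\frac\gamma2|z|^{\gamma-2}\bigl[-2A|z|^2+2\re(\bar zF)+|V|^2\bigr]
+\frac{\gamma(\gamma-2)}2|z|^{\gamma-4}\sum_k\bigl(\re(\bar zV^k)\bigr)^2\\
&\quad\le\frac\gamma2|z|^{\gamma-2}
\bigl[-(2A-|B|^2)|z|^2+2|z||F|+2|B||z||G|+(\gamma-1)|G|^2\bigr]\\
&\quad\le\rho^2\bigl(-\lambda|z|^\gamma+C|z|^{\gamma-1}H+C|z|^{\gamma-2}H^2\bigr)\\
&\quad\le-\mu|z|^\gamma+C\mu H^\gamma,\qquad\text{where }\mu=\lambda\rho^2/2.
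\end{align*}
(The term with $|z|^{\gamma-4}$ is read as zero when $z=0$.)
Hence $\me^{\mu t}|z_t|^\gamma$ is at most $C\mu\int_0^t\me^{\mu s}H_s^\gamma\vd s$
plus a local martingale starting from zero.
Localization and Fatou's lemma yield $\E|z_t|^\gamma\le C\sup_s\E H_s^\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{narrow}]
Let $\eps\in(0,1)$, $\kappa=\eps|\xi|$ and
$\chi(x)=\me^{\mi\xi\cdot x}\kappa^n\eta(\kappa x)$.
Then $\hat\chi=1$ on $B_\kappa(\xi)$, so $\chi*\phi=\phi$ and $v=\chi*v$.
A derivative of $\chi$ produces a factor $\mi\xi_i$ if it falls on the exponential,
and a factor $\kappa$ if it falls on $\eta(\kappa x)$. Therefore
\[
\|D_i\chi-\mi\xi_i\chi\|_{L^1}\le C(n)\eps|\xi|,\qquad
\|D_{ij}\chi+\xi_i\xi_j\chi\|_{L^1}\le C(n)\eps|\xi|^2,
\]
and convolution with $v$ gives the Bernstein inequalities
\begin{equation}\label{bern}
|v_i-\mi\xi_iv|_0\le C(n)\eps|\xi|\,|v|_0,\qquad
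|v_{ij}+\xi_i\xi_jv|_0\le C(n)\eps|\xi|^2|v|_0.
\end{equation}

Fix $x$, and let $z$ be the continuous modification of $v(x,\cdot)$ provided by
\eqref{veq}. It satisfies the equation of Lemma~\ref{scalar} with
\[
A=a^{ij}(x,t)\xi_i\xi_j,\qquad B^k=\sigma^{ik}(x,t)\xi_i,
\]
and with the free terms
\[
F+a^{ij}(v_{ij}+\xi_i\xi_jv),\qquad G^k+\sigma^{ik}(v_i-\mi\xi_iv)
\]
evaluated at $x$. By \eqref{parab} the lemma applies with $\rho=|\xi|$ and
$K_1=\sqrt n\,K$. Using \eqref{bern} and taking the supremum over $x$, we obtain
\[
|v|_0\le C_0\bigl(|\xi|^{-2}|F|_0+|\xi|^{-1}|G|_0\bigr)+C_0\eps|v|_0,
\]
where $C_0=C_0(n,\lambda,\gamma,K)\ge1$ does not depend on $\eps$.
Choose $\eps=1/(2C_0)$. Since $|v|_0\le\|\phi\|_{L^1}|h|_0<\infty$, the last term
can be absorbed. The bounds for $Dv$ and $D^2v$ then follow from \eqref{bern}.
\end{proof}

\section{H\"older estimates for the second derivatives}\label{sec4}

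\begin{theorem}\label{holder}
Let $u\in C^2_x$ be a quasi-classical solution of \eqref{spde} with $u(\cdot,0)=0$,
and put $M=|u|_2+|f|_\alpha+|g|_{1+\alpha}$. Then
\[
[u_{lm}]_{(\alpha,\alpha/2)}\le CM,\qquad l,m=1,\dots,n,
\]
with $C$ independent of $T$.
\end{theorem}

\begin{proof}
\emph{Step 1: decomposition.}
Let $\psi=\eta-\eta_2$, so that $\psi_r=\eta_r-\eta_{2r}$.
As $r\to0$ we have $\eta_r*u_{lm}\to u_{lm}$ in $\Lg$ at each point, because
$u_{lm}$ is bounded and continuous in $x$.
As $r\to\infty$ we have $|\eta_r*u_{lm}|_0\le Cr^{-2}|u|_0\to0$.
By telescoping,
\begin{equation}\label{LP}
u_{lm}(X)=\sum_{q\in\Z}(\psi_{2^q}*u_{lm})(X)\quad\text{in }\Lg,
\text{ for every }X\in\Q_T.
\end{equation}
The support of $\hat\psi$ lies in the annulus $\frac12\le|\xi|\le2$.
Cover this annulus by finitely many open balls $B_{\eps|\xi|}(\xi)$ centred in it,
with $\eps$ from Proposition~\ref{narrow}.
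A smooth partition of unity splits $\psi$ into a finite sum of Schwartz functions
$\phi$, each with $\hat\phi$ supported in one of these balls.
The splitting depends only on $n$ and $\eps$.
Fix one such $\phi$, with centre $\xi$, take $r>0$, and set
\[
v=\phi_r*u_{lm}=(D_{lm}\phi_r)*u.
\]

\emph{Step 2: the equation for $v$.}
Write $\Phi=Lu+f\in C^0_x$ and $\Psi=\cM u+g\in C^1_x$.
We convolve $\md u=\Phi\vd t+\Psi^k\vd w^k_t$ with $D_{lm}\phi_r$.
The stochastic Fubini theorem and an integration by parts give
\[
\md v=(D_{lm}\phi_r)*\Phi\vd t+(D_m\phi_r)*D_l\Psi^k\vd w^k_t.
\]
Also $v_{ij}=(D_{lm}\phi_r)*u_{ij}$ and $v_i=(D_m\phi_r)*u_{il}$.
Thus $v$ satisfies \eqref{veq} with (we suppress $t$)
\begin{align*}
F(x)&=\int D_{lm}\phi_r(x-y)\bigl[\Phi(y)-a^{ij}(x)u_{ij}(y)\bigr]\vd y,\\
G(x)&=\int D_m\phi_r(x-y)\bigl[D_l\Psi(y)-\sigma^i(x)u_{il}(y)\bigr]\vd y.
\end{align*}
The two brackets are equal to
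\begin{gather*}
\bigl(a^{ij}(y)-a^{ij}(x)\bigr)u_{ij}(y)+(b^iu_i+cu+f)(y),\\
\bigl(\sigma^i(y)-\sigma^i(x)\bigr)u_{il}(y)
+\bigl((D_l\sigma^i)u_i+D_l(\nu u+g)\bigr)(y).
\end{gather*}
Since $|u|_\alpha+|Du|_\alpha\le C|u|_2$, each of them differs from its value at
$y=x$ by at most $CM|x-y|^\alpha$ in $\Lg$.
That value contributes nothing, because both kernels have integral zero.
As $\int|D^\beta\phi_r(y)|\,|y|^\alpha\vd y\le Cr^{\alpha-|\beta|}$ for
$|\beta|=1,2$, we conclude that
\begin{equation}\label{FG}
|F|_0\le CMr^{\alpha-2},\qquad|G|_0\le CMr^{\alpha-1}.
\end{equation}

\emph{Step 3: summation.}
The Fourier transform of $\phi_r$ is supported in $B_{\eps|\xi|/r}(\xi/r)$.
Proposition~\ref{narrow}, with $\xi/r$ in place of $\xi$, and \eqref{FG} give
\begin{equation}\label{vbound}
|v|_0+r|Dv|_0+r^2|D^2v|_0\le CMr^\alpha.
\end{equation}
In particular, the drift and the diffusion coefficient in \eqref{veq} are bounded in
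$\Lg$ by $CMr^{\alpha-2}$ and $CMr^{\alpha-1}$.
Let $X,Y\in\Q_T$ and $\delta=\pdist{X-Y}>0$.
Using \eqref{vbound} for the increment in space and \eqref{bdg} for the increment in
time, we find
\[
\|v(X)-v(Y)\|\le CMr^\alpha\min\Bigl(1,\frac\delta r+\frac{\delta^2}{r^2}\Bigr)
\le CMr^\alpha\min\Bigl(1,\frac\delta r\Bigr).
\]
Summing over the finitely many $\phi$ and over $r=2^q$, we get from \eqref{LP}
\[
\|u_{lm}(X)-u_{lm}(Y)\|
\le CM\Bigl(\sum_{2^q\le\delta}2^{q\alpha}
+\delta\sum_{2^q>\delta}2^{q(\alpha-1)}\Bigr)\le CM\delta^\alpha.\qedhere
\]
\end{proof}

\section{The global Schauder estimate}\label{sec5}

It remains to remove $|u|_2$ from $M$. The time regularity just proved does this.

\begin{proof}[Proof of Theorem~\ref{schauder}]
Let $N=|f|_\alpha+|g|_{1+\alpha}$, and let $M(t)$ be the sum of $N$ and the norm
$|u|_2$ taken over $\Q_t$. Then $M(0)=N$ and $M(t)<\infty$.

Let $0\le s\le s'\le t\le T$ with $t-s\le1$, and put $h=u(\cdot,s')-u(\cdot,s)$.
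Equation \eqref{spde} with \eqref{bdg}, and Theorem~\ref{holder} on $\Q_t$, give
\[
\sup_x\|h\|\le C(t-s)^{1/2}M(t),\qquad
\sup_x\|h_{lm}\|\le C(t-s)^{\alpha/2}M(t).
\]
By Taylor's formula,
$\sup_x\|h_l\|\le2\sup_x\|h\|+\frac12\sup_x\|h_{ll}\|$ for each $l$. Consequently
\[
M(t)\le M(s)+C_1(t-s)^{\alpha/2}M(t),\qquad C_1=C_1(n,\lambda,\gamma,\alpha,K)\ge1.
\]
With $\tau=(2C_1)^{-2/\alpha}$, this gives $M(t)\le2M(s)$ whenever $0\le t-s\le\tau$.
Hence $M(T)\le2^{1+T/\tau}N$, and Theorem~\ref{holder} on $\Q_T$ yields \eqref{est}.
\end{proof}

\begin{remark}\label{growth}
Let $\varrho(x)=\exp(-\mu\sqrt{1+|x|^2})$ with $\mu>0$.
Theorem~\ref{schauder} remains true if $u\in C^2_x$ is weakened to
$\varrho u\in C^2_x$. Indeed, let $u^*$ be the solution from Theorem~\ref{main}.
The function $D\varrho/\varrho$ is bounded together with all its derivatives.
So $\varrho(u-u^*)\in C^2_x$ solves an equation of the form \eqref{spde} with the
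same $a$ and $\sigma$, a larger $K$, and zero data.
By Theorem~\ref{schauder} it vanishes, that is, $u=u^*$.
\end{remark}

\section*{Appendix}

A field is called predictable if it is measurable for the product of the Borel
$\sigma$-field of $\R^n$ and the predictable $\sigma$-field.
We recall why the fields used above have predictable versions.

Suppose that $h^j$ are predictable and $h^j(X)\to h(X)$ in $\Lg$ for every $X$.
Let $j(p,X)$ be the least $j$ with $\sup_{i\ge j}\|h^i(X)-h^j(X)\|\le2^{-p}$.
This is a Borel function of $X$, so the fields $h^{j(p,X)}(X)$ are predictable.
They are within $2^{-p}$ of $h(X)$ in $\Lg$, so for each $X$ they converge to $h(X)$
almost surely as $p\to\infty$. Their limit, set to zero where it does not exist, is
a predictable version of $h$.

Applied to difference quotients, this gives predictable derivatives.
Applied to Cauchy sequences, it shows that $C^{2+\alpha}_x$ is complete.
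An adapted $\Lg$-continuous field $h$, such as \eqref{heat}, is the pointwise limit
of the predictable fields $h(\lfloor jx\rfloor/j,(\lceil jt\rceil-1)^+/j)$, and so is
covered as well. By Fubini's theorem, a change of predictable version does not
affect the time integrals at any fixed $x$.

Finally, the solution in Theorem~\ref{main} can be chosen so that, for each $x$, the
integrated equation holds almost surely for all times simultaneously.
Let $Z(x,\cdot)$ be the continuous process
$\int_0^\cdot(Lu+f)\vd t+\int_0^\cdot(\cM^ku+g^k)\vd w^k_t$ at $x$.
The Burkholder--Davis--Gundy inequality bounds $\|\sup_t|Z(x,t)-Z(y,t)|\|$ by a
constant multiple of $|x-y|^\alpha$.
Hence, for each $x$, the predictable fields $Z(2^{-j}\lfloor2^jx\rfloor,t)$ converge
to $Z(x,t)$ almost surely, uniformly in $t$. Their limit is the required version
of $u$.

\begin{thebibliography}{DLZ20}

\bibitem[BCD11]{BCD11}
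H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier analysis and nonlinear partial differential equations},
Grundlehren Math. Wiss., vol.~343, Springer, 2011.

\bibitem[BV12]{BV12}
Z.~Brze\'zniak and M.~Veraar,
\emph{Is the stochastic parabolicity condition dependent on $p$ and $q$?},
Electron. J. Probab. \textbf{17} (2012), no.~56.

\bibitem[Du26]{Du26}
K.~Du,
\emph{Schauder estimates and classical solutions of the Dirichlet problem for
stochastic parabolic equations}, arXiv:2604.17973.

\bibitem[DL16]{DL16}
K.~Du and J.~Liu,
\emph{A Schauder estimate for stochastic PDEs},
C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 371--375.

\bibitem[DL19]{DL19}
K.~Du and J.~Liu,
\emph{On the Cauchy problem for stochastic parabolic equations in H\"older spaces},
Trans. Amer. Math. Soc. \textbf{371} (2019), 2643--2664; arXiv:1511.02573.

\bibitem[DLZ20]{DLZ20}
K.~Du, J.~Liu and F.~Zhang,
\emph{Stochastic H\"older continuity of random fields governed by a system of
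stochastic PDEs},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1230--1250.

\bibitem[HWZ19]{HWZ20}
Z.~Hao, M.~Wu and X.~Zhang,
\emph{Schauder's estimate for nonlocal kinetic equations and its applications},
arXiv:1903.09967.

\bibitem[Kry99]{Kry99}
N.~V.~Krylov,
\emph{An analytic approach to SPDEs},
Stochastic partial differential equations: six perspectives,
Math. Surveys Monogr., vol.~64, Amer. Math. Soc., 1999, pp.~185--242.

\bibitem[LTY26]{LTY26}
Y.~Li, S.~Tang and Y.~Ye,
\emph{Uniform spatial Schauder estimates for general backward stochastic partial
differential equations with random coefficients}, arXiv:2611.22285.

\bibitem[Mik00]{Mik00}
R.~Mikulevicius,
\emph{On the Cauchy problem for parabolic SPDEs in H\"older classes},
Ann. Probab. \textbf{28} (2000), 74--103.

\bibitem[Roz75]{Roz75}
B.~L.~Rozovskii,
\emph{On stochastic partial differential equations},
Mat. Sb. (N.S.) \textbf{96(138)} (1975), 314--341.

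\bibitem[Roz90]{Roz90}
B.~L.~Rozovskii,
\emph{Stochastic evolution systems}, Kluwer, 1990.

\bibitem[Tru86]{Tru86}
N.~S.~Trudinger,
\emph{A new approach to the Schauder estimates for linear elliptic equations},
Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

\bibitem[Wan06]{Wan06}
X.-J.~Wang,
\emph{Schauder estimates for elliptic and parabolic equations},
Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem[ZZ21]{ZZ21}
X.~Zhang and X.~Zhang,
\emph{Cauchy problem of stochastic kinetic equations}, arXiv:2103.02267.

\bibitem[Zha20]{Zha20}
G.~Zhao,
\emph{SDEs with random and irregular coefficients}, arXiv:2003.04436.

\end{thebibliography}

\end{document}
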